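\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=27mm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\overline{\mathbb{F}}_q}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\XX}{\overline{X}}
\newcommand{\CC}{\overline{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

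\title{Weak del Pezzo surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a weak del Pezzo surface over a finite field $\F_q$. The \emph{type} of $X$ consists of the root system $R$ generated by the $(-2)$-curves and the action of Frobenius on $\Pic(\XX)$. For $R=\varnothing$ it is known which types exist for each $q$. We remove the assumption $R=\varnothing$. In degrees $2$, $3$ and $4$ we find all types that exist, for every~$q$. In degree $1$ we find them for $q\geqslant 16$, which is the exact range where our answer holds, and we give necessary and sufficient conditions for the smaller fields.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{weak del Pezzo surface} is a smooth projective surface $X$ with $-K_X$ nef and big, and $d=K_X^2$ is its \emph{degree}. These are the minimal resolutions of del Pezzo surfaces with du Val singularities. Let $X$ be defined over $\F_q$, and put $\XX=X\otimes\FF$. For $d=4,3,2,1$ the classes of square $-2$ in the lattice $Q=K_X^{\perp}\subset\Pic(\XX)$ form a root system $\Phi$ of type $D_5$, $E_6$, $E_7$, $E_8$ respectively. Let $W$ be its Weyl group. The $(-2)$-curves form a base $\Delta$ of a subsystem $R\subset\Phi$, and Frobenius acts by an element $w$ of the stabilizer $\Stab(\Delta)\subset W$.

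Following \cite{BH23}, we call the $W$-conjugacy class of $(\Delta,w)$ the \emph{type} of $X$, and we denote it by $(R,w)$. It determines the zeta functions of $X$ and of its singular model. The irreducible components of $R$ correspond to the singular points, and the $w$-invariant components to those defined over $\F_q$. We use the word ``type'' for any such pair $(\Delta,w)$, and ask over which fields it \emph{exists}, that is, comes from a surface.

For smooth del Pezzo surfaces, where $R=\varnothing$, the answer is known. All types exist for large $q$ by \cite{BFL19}. Trepalin \cite{Tr20}, continuing \cite{Ry05}, solved the problem for $d\geqslant2$ apart from a few types, which were settled by Loughran and Trepalin \cite{LT20}. Bergvall \cite{Be24} counted the surfaces of degree $2$ for odd $q$. Degree $1$ was recently completed by Karras \cite{Ka26a,Ka26b}; see also \cite{Tri26}.

Less is known for $R\ne\varnothing$. Blache and Hallouin \cite{BH23} proved that for $d\geqslant5$ every type exists over every finite field, and treated $d=3,4$ for odd $q$. For $d\leqslant2$ the root systems $R$ that occur over $\FF$ are known (see \cite{St21}), but we are not aware of a classification over $\F_q$. Here we complete the classification for $d\geqslant2$, and obtain it for $d=1$ outside nine small fields.

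The statements use the following notation. We write $R^{\perp}$ for the set of roots orthogonal to~$R$. For $d\leqslant2$ the \emph{twist} $w^*$ is the element of $-wW(R)$ that preserves $\Delta$. Let $A\cong A_{r-1}$, $r\geqslant3$, be a $w$-invariant subsystem of $\Phi$. Then $w$ acts on $A$ as $\pm\sigma$ for a unique $\sigma\in S_r$, and $R\cap A$ defines a partition of the $r$ letters. We denote by $c_k(A)$ the number of cycles of length $k$ of $\sigma$ on the parts of this partition, singletons included.

Our main results are the following four theorems. In all of them $R\ne\varnothing$.

\begin{theorem}\label{DP2}
Let $(R,w)$ be a type of degree $2$. If $R=6A_1$, it exists exactly for odd $q$. If $R=7A_1$, it exists exactly for even $q$. For other $R$ the following holds.
\begin{enumerate}
\item If $R$ has an invariant component $A_1$, the type exists over $\F_q$ if and only if the inequalities \eqref{ineq} hold for a row of Table \ref{covers} with the parity of $q$.
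\item If $R$ has an invariant component $R_0$ of rank at least $2$, the type fails to exist over $\F_q$ exactly in the following cases:
\begin{itemize}
\item $R_0^{\perp}$ has a component $A$ of rank at least $2$ with $c_1(A)>q$ or $c_2(A)>\binom q2$;
\item $q=2$, $R_0=A_3$, the component $A_1$ of $R_0^{\perp}$ is not in $R$, and $w$ or $w^*$ acts trivially on $R_0+A_1$.
\end{itemize}
\item If $R$ has no invariant component, the type fails to exist over $\F_q$ exactly in the cases of Table \ref{exceptions}.
\end{enumerate}
In particular, every type with $R\ne6A_1,7A_1$ exists for all $q\geqslant8$, while $(A_1,\mathrm{id})$ does not exist over $\F_7$.
\end{theorem}

\begin{theorem}\label{DP3}
A type $(R,w)$ of degree $3$ fails to exist over $\F_q$ exactly in the following cases.
\begin{enumerate}
\item $R$ has an invariant component $R_0=A_1$, and $c_1(R_0^{\perp})>q+1$ or $c_2(R_0^{\perp})>\binom q2$.
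\item $q=2$, $w$ acts trivially on a component $R_0=A_2$, and $c_1(A)=3$ for a component $A$ of $R_0^{\perp}=2A_2$.
\item $R=2A_1$, the components are interchanged, and $c_1(R^{\perp})>q$ or $c_2(R^{\perp})>\binom q2$.
\item $q=2$, $R=2A_2$, the components are interchanged, and $c_1(R^{\perp})=3$.
\item $q=2$, $R=3A_1$, no component is invariant, and $w$ acts trivially on $R^{\perp}=A_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{DP4}
A type $(R,w)$ of degree $4$ fails to exist over $\F_q$ if and only if $q=2$ and $R^{\perp}$ has a component $A=A_3$ with $c_1(A)=4$ or $c_2(A)=2$.
\end{theorem}

\begin{theorem}\label{DP1}
Let $q\geqslant16$. A type $(R,w)$ of degree $1$ fails to exist over $\F_q$ exactly in the following cases.
\begin{enumerate}
\item $R=7A_1$.
\item $q$ is odd and $R$ is $8A_1$ or $D_4+4A_1$.
\item $q$ is even and $R$ is $6A_1$, $A_3+4A_1$, $D_4+3A_1$ or $2A_3+2A_1$.
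\item $q$ is prime to $3$, $R=4A_2$, and the determinant of $w$ on $Q/\Z R\cong\F_3^2$ differs from $q$ modulo $3$.
\end{enumerate}
The bound $16$ is sharp, since $(A_1,\mathrm{id})$ does not exist over $\F_{13}$.
\end{theorem}

For odd $q$, Theorems \ref{DP3} and \ref{DP4} overlap with \cite{BH23}; see Remark \ref{compare}. For $d=1$ and $q\leqslant13$, Proposition \ref{criterion} gives an explicit answer if $R$ has an invariant component of rank at least $3$. Otherwise it reduces the question to a finite computation, which we have not carried out.

The paper is organized as follows. Section 2 contains the general constructions. In Section 3 we prove Theorem \ref{DP2}, mainly by projecting from a singular point. In Sections 4 and 5 we prove Theorems \ref{DP3} and \ref{DP4}, obtaining many types by contraction from lower degree. Theorem \ref{DP1} is proved in Section 6, and Section 7 describes what remains open.

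\begin{notation}
We denote the characteristic by $p$ and the Frobenius automorphism by $\Fr$. Points and fibres are called \emph{rational} if they are defined over $\F_q$. In statements about root systems we give $Q$ the positive definite form opposite to the intersection form. By \emph{blowing up a divisor} on a smooth curve we mean blowing up its points successively, with their multiplicities, on the proper transforms of the curve.
\end{notation}

\section{Weak del Pezzo surfaces and Weyl groups}

We use the following facts from \cite{Dem80}. The surface $\XX$ is obtained from $\Pro^2$ by $n=9-d$ successive blowups, so $\Lambda=\Pic(\XX)$ has the usual basis $L,E_1,\dots,E_n$. The system $|-K_{\XX}|$ contains an integral curve. A root $\alpha$ lies in $R$ if and only if $\alpha$ or $-\alpha$ is effective. An \emph{exceptional} class $e$, that is, one with $e^2=e\cdot K_X=-1$, is effective, and it is a $(-1)$-curve if and only if it is nonnegative on $\Delta$. A class that is nonnegative on $\Delta$ and $W$-conjugate to $L$, $L-E_1$ or $2L-E_1-E_2$ defines a birational morphism to a plane, a conic bundle, or a birational morphism to a quadric respectively. Contracting a $(-1)$-curve gives a weak del Pezzo surface. For $d\geqslant2$ so does blowing up a point outside the $(-2)$-curves, and $R$ does not change if $d\geqslant3$ and the point lies on no negative curve.

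The subsystems of $\Phi$ are listed up to conjugacy in \cite{Dyn52}. An element of $W$ that fixes a subsystem $R$ pointwise lies in $W(R^{\perp})$. The normalizer of $R$ is $W(R)\rtimes\Stab(\Delta)$, so any element of the normalizer defines a type, which depends only on its class modulo $W(R)$.

\begin{remark}\label{principles}
Two observations are used throughout. First, by the above facts the type determines the negative curves, the conic bundles and the contractions of $X$, together with the action of Frobenius on them. Second, let $D\in|-K_X|$. If $-K_X$ is nonnegative on the components of $D$, then it is nef, and each $(-2)$-curve is a component of $D$ or is disjoint from $D$. This is how we find $R$ in our constructions.
\end{remark}

\begin{lemma}\label{descent}
Let $\sigma$ be an $\Fr$-semilinear automorphism of a weak del Pezzo surface over~$\FF$. Then the surface has a model over $\F_q$ on which Frobenius acts as $\sigma$.
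\end{lemma}

\begin{proof}
The surface and $\sigma$ are defined over some $\F_{q^m}$. Over this field $\sigma^m$ is a linear automorphism. It has finite order, since it acts faithfully on a pluri-anticanonical image. After enlarging $m$ we have $\sigma^m=\mathrm{id}$, and Galois descent applies.
\end{proof}

\begin{lemma}\label{contract}
Let $(R',w)$ be a type of degree $d-1$ that exists over $\F_q$, where $w$ normalizes $R'$ and fixes an exceptional class $e$. Then the type $(R'\cap e^{\perp},w)$ of degree $d$ exists over $\F_q$.
\end{lemma}

\begin{proof}
The orbit $W(R')e$ contains a unique class that is nonnegative on the $(-2)$-curves. After conjugation by $W(R')$ this class is $e$, so $e$ is a $(-1)$-curve. Frobenius acts as $uw$ with $u\in W(R')$. By uniqueness $ue=e$, hence $u\in W(R'\cap e^{\perp})$. Now contract $e$.
\end{proof}

The next proposition combines descent with the classical description of a rational surface by restriction to an anticanonical curve \cite{Lo81,Har85}. For $d=1$, $R=\varnothing$ and a cuspidal curve it is \cite[Theorem A]{Ka26b}. Consider a curve $C$ over $\F_q$, with geometric components $C_i$, and classes $h_i\in\Lambda$ of one of three forms:
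\begin{itemize}
\item[(a)] $C$ is a Weierstrass cubic, possibly singular, and $h_1=-K$;
\item[(b)] $d=4$, $\CC$ is a line and a conic meeting in two points, $h_1=L-E_1$, $h_2=-K-h_1$;
\item[(c)] $d=3$, $\CC$ is three concurrent lines in a plane, and $h_i=L-E_{2i-1}-E_{2i}$.
\end{itemize}
Let $Q_0$ be the orthogonal complement of the $h_i$. Let $G\subset\Pic(\CC)$ be the group of line bundles of degree $0$ on every component.

\begin{proposition}\label{periods}
Suppose that $w\in W$ permutes the $h_i$ as $\Fr$ permutes the $C_i$, and that a homomorphism $\varphi\colon Q_0\to G$ satisfies $\varphi w=\Fr\varphi$. Then there is a surface of type $(\Phi\cap\ker\varphi,w)$ over $\F_q$. It contains an anticanonical form of $C$, with components of classes $h_i$ and with the same action of Frobenius on $G$ and on the singular points. Conversely, on a surface of type $(R,w)$ with such a curve, restriction gives an equivariant $\varphi$ with $\Phi\cap\ker\varphi=R$.
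\end{proposition}

\begin{proof}
We begin with the converse. The $(-2)$-curves miss $C$, so $R\subset\ker\varphi$. Let $\alpha\in\ker\varphi$ be a root such that neither $\alpha$ nor $-\alpha$ is effective. Then $h^0(\alpha+K)=h^2(\alpha+K)=0$, and $h^1(\alpha+K)=0$ by Riemann--Roch. So $H^0(\alpha)$ surjects onto $H^0(\mathcal O_{\CC})$, a contradiction.

Now let $\varphi$ be given. The map $x\mapsto(x\cdot h_i)_i$ on $\Lambda$ is surjective with kernel $Q_0$. Hence $\varphi$ extends to $\psi\colon\Lambda\to\Pic(\CC)$ such that $\psi(x)$ has multidegree $(x\cdot h_i)_i$. The bundle $\psi(L)$ embeds $\CC$ as a plane cubic, and $\psi(E_j)=\mathcal O(p_j)$ for unique smooth points $p_j$. Blow up $p_1,\dots,p_n$ successively on $\CC$. We get a weak del Pezzo surface $\XX$ with restriction map $\psi$, and $R=\Phi\cap\ker\varphi$ by the first paragraph. Changing $w$ by an element of $W(R)$ does not change $\psi w$, so we may assume that $w\Delta=\Delta$.

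The smooth points of $\CC$ on $C_i$ form a torsor under $G$. Translating them by arbitrary $t_i\in G$ defines an automorphism $\tau$ of $\CC$; in case (c) this is because translations act trivially on the tangent lines at the triple point. It adds $\sum\deg(M|_{C_i})t_i$ to a line bundle $M$. The homomorphism $\psi w-\Fr\psi$ takes values in $G$ and vanishes on $Q_0$. So for suitable $t_i$ the map $\sigma=\tau\Fr$ satisfies $\sigma\psi=\psi w$.

Since $w\Delta=\Delta$, the classes $wE_n,\dots,wE_1$ can be contracted in turn. This presents $\XX$ as the blowup of the points $\sigma(p_j)$ on the curve $\CC$ embedded by $\sigma\psi(L)$. Therefore $\sigma$ extends to a semilinear automorphism of $\XX$ acting on $\Lambda$ as $w$, and Lemma \ref{descent} applies.
\end{proof}

The Geiser and Bertini twists used in \cite{BFL19,Tr20} extend to our setting.

\begin{corollary}\label{twist}
For $d\leqslant2$ the types $(R,w)$ and $(R,w^*)$ exist over the same fields.
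\end{corollary}

\begin{proof}
Let $X$ have type $(R,w)$, and let $\psi$ be the restriction to an integral anticanonical curve on $\XX$. Repeat the previous proof with the involution $-1$ of this cubic in place of $\Fr$, and with $-1\in W$ in place of $w$. It gives an automorphism $\gamma$ of $\XX$ acting as $-1$ modulo $W(R)$. Apply Lemma \ref{descent} to $\gamma\Fr$.
\end{proof}

A degenerate fibre of a conic bundle on $\XX$ has \emph{size} $m$ if it has $m+1$ components. There are two kinds. A fibre of \emph{kind $A$} is a chain whose ends are $(-1)$-curves and whose inner curves form $A_{m-1}$. A fibre of \emph{kind $D$} has one $(-1)$-curve, of multiplicity $2$, and its other components form $D_m$, where $D_2=2A_1$ and $D_3=A_3$.

\begin{example}\label{ZP}
Let $P$ be a separable binary quartic over $\F_q$. The conic bundle $xy=Pz^2$, with $x$ and $y$ of weight $2$, has four degenerate fibres of size $1$ and two disjoint $(-2)$-sections $S$, $S'$. One has $-K=S+S'+2f$, where $f$ is the class of a fibre. So this is a weak del Pezzo surface of degree $4$ with $R=2A_1$ and $R^{\perp}=A_3$, and its $(-1)$-curves are vertical. Let $Z_P$ be the form obtained by composing Frobenius with $x\leftrightarrow y$. On $Z_P$ the element $w$ interchanges $S$ and $S'$, and acts on $R^{\perp}$ as $-\sigma$, where $\sigma$ is the Frobenius permutation of the roots of $P$.
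\end{example}

\section{Weak del Pezzo surfaces of degree $2$}

In this section we prove Theorem \ref{DP2}. Suppose first that $R$ has an invariant component $R_0$, with highest root $\theta$. The class $f=-K-\theta$ defines a conic bundle $\pi\colon X\to\Pro^1$ over $\F_q$. The $(-2)$-curves outside $R_0$ are vertical, and $e\cdot\theta=1$ for each vertical $(-1)$-curve $e$.

\begin{definition}\label{blocks}
Let $R_0=A_1$, and let $\Omega$ be the set of the twelve exceptional classes $e$ with $e\cdot f=0$. Write the vectors $e-f/2$ as $\pm\eps_1,\dots,\pm\eps_6$, so that $R_0^{\perp}=D_6=\{\pm\eps_i\pm\eps_j\}$. Divide the indices into \emph{blocks} by joining $i$ and $j$ when $\eps_i+\eps_j$ or $\eps_i-\eps_j$ lies in $R$. A block has \emph{kind $D$} if both roots lie in $R$ for some $i$, $j$ in it. Otherwise it has \emph{kind $A$}. In that case its vectors $\pm\eps_i$ form two opposite \emph{halves}, and its roots in $R$ are the differences inside a half.

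The element $w$ permutes the blocks. A cycle of length $k$ of blocks of kind $A$ has sign $+$ if $w^k$ preserves the halves, and sign $-$ otherwise. Let $a_k^{\pm}$ be the number of such cycles with sign $\pm$, and let $m_k^{\pm}$ count those among them whose blocks have size at least $2$. Let $b_k$ be the number of cycles of length $k$ of blocks of kind $D$.
\end{definition}

On a surface the blocks are the degenerate fibres of $\pi$, with the same kind and size, and the halves correspond to the two $(-1)$-curves of a fibre.

For a morphism $\rho\colon B\cong\Pro^1\to\Pro^1$ of degree $2$ over $\F_q$, let $s_k^+$, $s_k^-$ and $r_k$ be the numbers of split, inert and branch points of degree $k$. For odd $q$ the branch locus is two rational points or one point of degree $2$. For even $q$ it is one rational point, or the whole line if $\rho$ is inseparable. Since $|B(\F_{q^k})|=q^k+1$, exactly half of the other $\F_{q^k}$-points split over $\F_{q^k}$. This gives Table \ref{covers}.

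\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$q$ & $s_1^+$ & $s_1^-$ & $r_1$ & $s_2^+$ & $s_2^-$ & $r_2$\\
\hline
odd & $(q-1)/2$ & $(q-1)/2$ & $2$ & $(q-1)^2/4$ & $(q^2-1)/4$ & $0$\\
odd & $(q+1)/2$ & $(q+1)/2$ & $0$ & $(q+1)(q-3)/4$ & $(q^2-1)/4$ & $1$\\
even & $q/2$ & $q/2$ & $1$ & $q(q-2)/4$ & $q^2/4$ & $0$\\
even & $0$ & $0$ & $q+1$ & $0$ & $0$ & $\binom q2$\\
\hline
\end{tabular}
\medskip
\caption{Morphisms $\Pro^1\to\Pro^1$ of degree $2$}\label{covers}
\end{table}

A \emph{placement} for $\rho$ assigns distinct closed points of $\Pro^1$ to the cycles of blocks, a point of degree $k$ to a cycle of length $k$, by the following rules. Cycles of kind $D$ go to branch points. Cycles of kind $A$ go to split points for the sign $+$ and to inert points for the sign $-$, except that cycles of blocks of size $1$ may also go to branch points. The cycles of length $1$ and $2$ can be placed if and only if
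\begin{equation}\label{ineq}
m_k^{\pm}\leqslant s_k^{\pm},\qquad b_k+\max(0,a_k^+-s_k^+)+\max(0,a_k^--s_k^-)\leqslant r_k\qquad(k=1,2).
\end{equation}

\begin{lemma}\label{node}
A type with an invariant component $A_1$ exists over $\F_q$ if and only if it has a placement for some $\rho$. For $R\ne7A_1$ this means that \eqref{ineq} holds for some $\rho$.
\end{lemma}

\begin{proof}
Let $X$ have this type, let $B$ be the $(-2)$-curve of class $\theta$, and put $\rho=\pi|_B$. The curve $B$ meets a fibre of kind $D$ in one point. It meets a fibre of kind $A$ once on each end, and these two points can coincide only for size $1$. So the degenerate fibres give a placement.

Conversely, take a placement, and let $\iota$ be the involution of $\rho$ (the identity if $\rho$ is inseparable). The rules allow us to choose a map $u\colon\Omega\to B(\FF)$ over the placement with
$$
u(f-e)=\iota u(e),\qquad u(we)=\Fr u(e),
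$$
which is constant on the halves and on the blocks of kind $D$. For $e'\ne e,f-e$ we then have $u(e)=u(e')$ if and only if $e-e'\in R$.

Choose the basis of $\Lambda$ so that $f=L-E_7$. Embed $B$ as a conic so that $\rho$ is the projection from a point $p_7\notin B$. Blow up $p_7$, and blow up $u(E_1),\dots,u(E_6)$ successively on $B$. Then $B$ becomes a $(-2)$-curve and $-K=B+f$. Thus we get a weak del Pezzo surface $\XX$ whose other $(-2)$-curves are vertical. The effective divisor of a class $e\in\Omega$ meets $B$ at $u(e)$. The roots $E_i-E_j$ and $f-E_i-E_j$ are effective up to sign exactly when $u(E_i)=u(E_j)$ and $u(E_i)=\iota u(E_j)$ respectively. So the root system of $\XX$ is $R$.

The map $u$ is invariant under $W(R\setminus R_0)$, so we may assume that $w$ preserves the set of $(-2)$-curves. The basis $wL,wE_i$ then presents $\XX$ by the same construction, with the same $\rho$ and the points $\Fr u(E_i)$. Hence the Frobenius of $B$ extends to a semilinear automorphism of $\XX$ acting as $w$, and Lemma \ref{descent} applies.

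It remains to place the cycles of length $k\geqslant3$. For separable $\rho$, at least $(q^k-1)/2$ points of $\Pro^1(\F_{q^k})$ are split, and as many are inert. Subtracting the points over proper subfields, we get $s_k^{\pm}\geqslant1$ for $3\leqslant k\leqslant6$, and $s_3^{\pm}\geqslant2$ for $q\geqslant3$. So a single long cycle of blocks of size $1$ can be placed for every $\rho$. In the other cases the long cycles use all six indices, and we are free to choose $\rho$. For two cycles of length $3$ take $\rho$ inseparable if $q=2$, and separable otherwise. For a cycle of three blocks of size $2$ and kind $A$ take $\rho$ separable. Three blocks of kind $D$ give $R=7A_1$.
\end{proof}

\begin{lemma}\label{higher}
Assertion \textup{(2)} of Theorem \ref{DP2} holds.
\end{lemma}

\begin{proof}
The conjugacy classes of $R_0$ are the following.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
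\hline
$R_0$ & $A_2$ & $A_3$ & $A_4$ & $A_5$ & $A_5$ & $D_4$ & $D_5$, $D_6$ & $A_6$, $A_7$, $E_6$, $E_7$\\
\hline
$R_0^{\perp}$ & $A_5$ & $A_3+A_1$ & $A_2$ & $A_2$ & $A_1$ & $3A_1$ & $A_1$ & $\varnothing$\\
\hline
\end{tabular}
\end{center}
We blow up six times the Hirzebruch surface with a $(-2)$-section $S$. For $R_0=A_n$ we fix a second section $S'$, and $P$ denotes a divisor on $S'$ away from the fibre over $\infty$. A point of a fibre is \emph{new} if it lies on only one component and not on the chosen sections. The new rational points needed below exist even over $\F_2$.
\begin{itemize}
\item For $A_2$ take $S'^2=4$, with $S'$ meeting $S$ over $\infty$, and blow up $P$ of degree $6$.
\item For $A_n$ with $n\geqslant3$, except in the next case, take $S'^2=2$ and blow up $(n-3)\infty+P$, where $\deg P=7-n$. For $n\geqslant4$ blow up a new rational point on each end of the fibre over $\infty$. For $n=3$ blow up a divisor of degree $2$ on this fibre away from $S\cup S'$.
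\item For $A_5$ with $R_0^{\perp}=A_2$ take $S'^2=2$ and blow up $\infty+P$, where $\deg P=3$. Then blow up the node of the fibre over $\infty$, and a new rational point on the last exceptional curve.
\item For $D_4$ take an invariant set of three fibres and blow up an invariant divisor, of degree $2$ on each of them, away from $S$.
\item For $D_5$ and $E_6$ blow up two new rational points of one fibre. Then, once or twice respectively, blow up a new rational point on each of the two last exceptional curves.
\item For $D_6$ and $E_7$ blow up a new rational point of one fibre and then the node. Then, two or four times respectively, blow up a new rational point on the last exceptional curve.
\item For $D_5$ and $D_6$ also blow up a divisor of degree $2$ on another rational fibre, away from $S$.
\end{itemize}
In each case we get a configuration $R_0$ of $(-2)$-curves with $\theta\cdot f=2$. The class $K+\theta+f$ has square $0$ and is orthogonal to $K$, so $-K=\theta+f$. Thus the surface is weak del Pezzo, and its other $(-2)$-curves are vertical. The system $R_0^{\perp}$ consists of the differences of exceptional classes coming from the same divisor, that is, from $P$ or from a divisor of degree $2$ on a fibre. The multiplicities of these divisors give $R\setminus R_0$, and the action of Frobenius on their points gives $w$.

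If $R_0\ne D_4$, then $w$ or $w^*$ acts trivially on $R_0$. Indeed, the twist reverses the diagrams $A_n$, $D_5$, $E_6$, and the two short ends of $D_6$ have different multiplicities in $f$. So we may assume that $w\in W(R_0^{\perp})$. If $R_0=D_4$, then $w$ is determined by its action on the three pairs of exceptional classes. Therefore the type is realized whenever divisors with the required multiplicities and degrees exist. For $P$ this is the condition $c_1\leqslant q$, $c_2\leqslant\binom q2$, since $\mathbb A^1$ has at least two closed points of each degree $k\geqslant3$. The other choices can always be made, except for two rational points on the fibre over $\infty$ when $R_0=A_3$ and $q=2$.

These conditions are necessary. By Remark \ref{principles}, the parts of the partition of $A$ correspond to distinct degenerate fibres of $\pi$, and there is one more rational fibre. For $n\geqslant3$ it is the one containing the inner curves of $A_n$. For $n=2$ it is the one through $S\cap S'$, which is smooth because components of degenerate fibres meet $\theta$ at most once. Finally, in the exceptional case for $A_3$ the middle curve meets $S$, $S'$ and two $(-1)$-curves in four distinct rational points.
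\end{proof}

From now on $R$ has no invariant component. Then each component is repeated, so $R$ is $nA_1$, $2A_2$, $3A_2$ or $2A_3$. Every $nA_1$ lies in a subsystem $7A_1$, whose components are the points of a Fano plane and whose base has stabilizer $\mathrm{GL}_3(\F_2)$. A line is a subsystem $3A_1$ with $R^{\perp}=D_4$, and a triangle is one with $R^{\perp}=4A_1$. The complement of a line is a subsystem $(4A_1)'$, whose simple roots have sum divisible by $2$. The other $4A_1$, and $5A_1$, have a distinguished component and so do not occur. In Table \ref{exceptions}, $\chi$ is the characteristic polynomial, and the fibres for $(4A_1)'$ are those of Lemma \ref{fourA1}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{10.6cm}|c|}
\hline
$R$ & Condition on $w$ or $w^*$ & $q$\\
\hline
$2A_1$ & $-1$ on the component $A_1$ of $R^{\perp}=D_4+A_1$, and on $D_4$: & \\
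 & \quad $\chi=(t-1)^3(t+1)$ & $2,3,4$\\
 & \quad $\chi=(t-1)(t+1)^3$ & $2,3$\\
 & \quad $\chi=(t^2-1)^2$, $(t^2+1)(t-1)^2$ or $t^4-1$ & $2$\\
\hline
$3A_1$ & $\chi=(t-1)(t^3-1)$ on the span of $R^{\perp}$, for either class of $R$ & $2$\\
\hline
$(4A_1)'$ & cycle type $2^2$ on $\Delta$, and $1^6$ or $2^3$ on the six fibres & $2,3,4$\\
 & cycle type $2^2$ on $\Delta$, any other action on the fibres & $2$\\
 & a $4$-cycle on $\Delta$, no $4$-cycle on the fibres & $2$\\
\hline
$2A_2$ & $c_1(R^{\perp})=3$ & $2,3$\\
\hline
$2A_3$ & fixes a $(-1)$-curve and acts as $-1$ on $R^{\perp}=A_1$ & $2$\\
\hline
\end{tabular}
\medskip
\caption{Types of degree $2$ without invariant components that do not exist}\label{exceptions}
\end{table}

\begin{lemma}\label{twoA1}
Table \ref{exceptions} is correct for $R=2A_1$.
\end{lemma}

\begin{proof}
We may take $\Delta=\{h_1-E_6-E_7,\ h_2-E_6-E_7\}$, with $h_i$ as in case (b) of Proposition \ref{periods}. After a twist $w$ interchanges $E_6$ and $E_7$. Then $X$ is the blowup of a smooth quartic del Pezzo surface at the two conjugate nodes of an anticanonical curve with two conjugate components. Frobenius preserves the orientation of this cycle, so $G$ is the split torus. Hence the type exists if and only if some $\varphi\colon\Z D_4\to\FF^*$ with $\varphi(wx)=\varphi(x)^q$ kills no root. Here $w$ comes from an element of $W(D_5)$ interchanging $h_1$ and $h_2$, so it is a signed permutation of $\eps_1,\dots,\eps_4$ with an odd number of negative cycles.

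Write $\varphi(\pm\eps_i\pm\eps_j)=u_i^{\pm1}u_j^{\pm1}$, where the $u_i$ are defined up to a common sign. Then $\varphi$ is equivariant if and only if $\pm\eps_i\mapsto u_i^{\pm1}$ is equivariant for one of the Frobenius structures $u\mapsto\pm u^q$ on $\Pro^1$. It kills no root if and only if the $u_i$ have distinct images under $\rho(u)=u+u^{-1}$. So we need a placement of four blocks of size $1$ for one of the first three rows of Table \ref{covers}, avoiding the split point $\infty$. The remaining numbers $(s_1^+,s_1^-,r_1;s_2^+,s_2^-,r_2)$ are
\begin{gather*}
q=2:\ (0,1,1;0,1,0),\qquad q=3:\ (0,1,2;1,2,0)\ \text{or}\ (1,2,0;0,2,1),\\
q=4:\ (1,2,1;2,4,0),\qquad q=5\ \text{(first row)}:\ (1,2,2;4,6,0).
\end{gather*}
Types with a cycle of length at least $3$ can always be placed. For the others $(a_1^+,a_1^-,a_2^+,a_2^-)$ is one of
$$
(3,1,0,0),\quad(1,3,0,0),\quad(1,1,1,0),\quad(2,0,0,1),\quad(0,0,1,1),\quad(0,2,0,1).
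$$
By \eqref{ineq}, these can be placed exactly when $q$ is at least $5,4,3,3,3,2$ respectively.
\end{proof}

\begin{lemma}\label{threeA1}
Table \ref{exceptions} is correct for $R=3A_1$.
\end{lemma}

\begin{proof}
Suppose that $R^{\perp}=D_4$. Then $\Delta=\{h_i-E_7\}$, with $h_i$ as in case (c) of Proposition \ref{periods}, and $X$ is the blowup of a smooth cubic surface at the common point of three conjugate lines. So the type exists if and only if some $\varphi\colon\Z D_4\to\FF$ with $\varphi(wx)=\varphi(x)^q$ kills no root. The element $w\in\operatorname{Aut}(D_4)=W(F_4)$ has order $3$ modulo $W(D_4)$, and there are seven such classes \cite{Car72}. Let $\tau$ be the triality of the diagram and $s$ the reflection in the highest root. Up to sign, $w$ is $\tau$, or $\tau s$, or has $\chi=(t^2+t+1)^2$ or $t^4-t^2+1$.

In the last two cases a power $g$ of $w$ satisfies $g^2+g+1=0$. The roots split into four subsystems $A_2$, each spanning a primitive sublattice, and if $\varphi$ kills a root it kills the whole subsystem. The equivariant $\varphi$ form an $\F_q$-space of dimension $4$, so the bad ones lie in four subspaces of dimension at most $2$. As $4(q^2-1)+1<q^4$, a good $\varphi$ exists.

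In the first two cases send the central simple root to $a$, and the other three to the conjugates of an element $b\in\F_{q^3}\setminus\F_q$. The trace $c\in\F_q$ of $b$ can be prescribed. The values on the positive roots are $a$, $a+c$, $2a+c$, and $b'$, $a+b'$, $a+c-b'$ for the conjugates $b'$ of $b$. For $w=\tau s$ take $a\in\F_{q^2}\setminus\F_q$ and $c=-a-a^q$. For $w=\tau$ we need $a\in\F_q$ with $a$, $a+c$ and $2a+c$ nonzero. This is possible exactly for $q\geqslant3$. It is also necessary, since these three roots are fixed by $\tau$.

Suppose now that $R^{\perp}=4A_1$. View $\Lambda$ as the lattice of a quadric with hyperplane class $H$ blown up in three pairs of points, with $\Delta$ formed by $\alpha_i=H-\sum_{j\ne i}(E_j+E_j')$. Since $-K=\alpha_i+\alpha_j+E_k+E_k'$, the six curves can be contracted over $\F_q$. After a twist the quadric is $\Pro^1\times\Pro^1$. There are two types: the points form two orbits of length $3$, or one of length $6$.

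The planes of the conics $\alpha_i$ meet at a rational point outside the quadric. Projection from it defines an involution interchanging the points of each pair, and we may assume that this is the interchange of factors. So the six points are the conjugates of $(a,b)$ and $(b,a)$, where $a\ne b$ are the roots of a binary quadratic form over $\F_{q^3}$. The three conjugates of this form are pairwise coprime and linearly independent, because the conics are smooth and distinct. Conversely, any such form gives three $(-2)$-curves $\alpha_i$, and there are no others by the formula for $-K$. Linear dependence means that a symmetric bilinear form over $\F_q$ vanishes at $(a,b)$, that is, $b=h(a)$ for some $h\in\mathrm{PGL}_2(\F_q)$ with $h^2=1$.

For one orbit we need $a$ of degree $6$ with $a^{q^3}\ne h(a)$ for each of the at most $q^2$ involutions $h$. It exists, as $q^6-q^3-q^2+q>q^2(q^3+1)$. For two orbits, note that $\mathrm{PGL}_2(\F_q)$ acts simply transitively on $\F_{q^3}\setminus\F_q$, and write $b=h(a)$. We need $h^2\ne1$, and $h$ must differ from the two elements of order $3$ that take $a$ to its conjugates. An element of order $q+1$ works for $q\geqslant3$, and nothing is left for $q=2$.
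\end{proof}

\begin{lemma}\label{fourA1}
Table \ref{exceptions} is correct for $R=(4A_1)'$.
\end{lemma}

\begin{proof}
The class $f=-K-\frac12\sum\alpha_i$, where $\alpha_i\in\Delta$, defines a conic bundle $X\to B$ with four disjoint sections $\alpha_i$. It has six degenerate fibres of size $1$, and each of their components meets two sections. So it is a family of stable $4$-pointed rational curves. It is therefore the pullback of the universal family under a map $\rho\colon B\to\overline{M}_{0,4}$ of degree $2$, unramified over the three boundary points. Here the $\F_q$-structure of the universal family is twisted by the permutation of the sections. Conversely, any such pullback has four disjoint $(-2)$-sections with $-2K=2f+\sum\alpha_i$, so it is a weak del Pezzo surface with $R=(4A_1)'$.

The three reflections in $W(R^{\perp})$ interchange the two fibres over the respective boundary points. Hence the type is determined by the permutation of the sections and by which closed boundary points split. For cycle type $2^2$ the boundary is three rational points. For a $4$-cycle it is a rational point and a point of degree $2$. The group $\mathrm{PGL}_2(\F_q)$ is transitive on such configurations, so we can read the answer from the first three rows of Table \ref{covers}. Three unramified rational points require $q\geqslant3$, and $q\geqslant5$ if all are split or all are inert. A split point of degree $2$ requires $q\geqslant3$. There are no other restrictions.
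\end{proof}

\begin{lemma}\label{pairs}
Table \ref{exceptions} is correct for $R=2A_2$ and $R=2A_3$.
\end{lemma}

\begin{proof}
Let $g\in\Stab(\Delta)$ preserve both components. After a twist it fixes one component $R_0$ pointwise, so it lies in $W(R_0^{\perp})$, which is $S_6$ or $S_4\times S_2$. Then it fixes the other component pointwise too. Thus, up to twist, the elements interchanging the components form one coset of $W(R^{\perp})$.

For $2A_2$, blow up the surface $Z_P$ of Example \ref{ZP} at the node of a rational fibre and at a rational point of a smooth fibre. As the permutation of the other three roots of $P$ varies, $w$ runs through such a coset. The conic bundle has $c_1(R^{\perp})+2$ rational degenerate fibres. So the condition $c_1(R^{\perp})+2\leqslant q+1$ is sufficient, and it is necessary by Remark \ref{principles}.

For $2A_3$, blow up $Z_P$ at the nodes of two rational fibres. The other two roots of $P$ are conjugate or rational. The only obstruction is that four rational fibres require $q\geqslant3$; in that case $w=-1$ on $R^{\perp}$. The two exceptional curves and the $(-2)$-curves form an anticanonical cycle that contains the supports of two fibres. Any other $(-1)$-curve meets the cycle once, so it is vertical, meets one of $S$ and $S'$, and is not invariant. Hence $w$ fixes a $(-1)$-curve, while $w^*$, which interchanges the two exceptional curves, does not.
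\end{proof}

\begin{lemma}\label{rigid}
Types with $R=3A_2$ and no invariant component exist for all $q$. All types with $R=6A_1$ exist exactly for odd $q$, and all types with $R=7A_1$ exactly for even $q$.
\end{lemma}

\begin{proof}
For $3A_2$ the argument of Lemma \ref{pairs} shows that $\Stab(\Delta)$ is $S_3$ modulo the twist, so there is one type up to twist. To get it, blow up the resolution of the cubic surface $N_{\F_{q^3}/\F_q}(x)=t^3$ at $x=t=1$.

For $6A_1$ the group $\Stab(\Delta)$ modulo the twist is $S_4$, acting on the four Fano lines in $R$. For odd $q$ take the double plane branched in four lines in general position, permuted by Frobenius as required. For $7A_1$ and even $q$ take the blowup of the seven points of $\Pro^2(\F_2)$. The whole group $\Stab(\Delta)=\mathrm{GL}_3(\F_2)$ acts on it, so Lemma \ref{descent} gives all types.

For the converse, extend the field so that $w=\mathrm{id}$, and use Lemma \ref{node}. For $7A_1$ there are three blocks of kind $D$, so $\rho$ is inseparable and $q$ is even. For $6A_1$ there are two blocks of kind $D$ and one of kind $A$ and size $2$. So $\rho$ is separable with two branch points, and $q$ is odd.
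\end{proof}

\begin{proof}[Proof of Theorem \ref{DP2}]
The cases are covered as follows.
\begin{itemize}
\item The systems $6A_1$ and $7A_1$ are treated in Lemma \ref{rigid}.
\item Assertions (1) and (2) are Lemmas \ref{node} and \ref{higher}.
\item Assertion (3) follows from Lemmas \ref{twoA1}--\ref{rigid}.
\end{itemize}
For the last sentence, let $q\geqslant8$, so that $s_1^{\pm}\geqslant4$ in the first three rows. For odd $q$, \eqref{ineq} holds for the first row if $b_2=0$, and for the second otherwise. For even $q$ it holds for the fourth row if there are two blocks of kind $D$ or six blocks, and for the third otherwise. For $q=7$ and $a_1^+=6$ it fails.
\end{proof}

\section{Weak del Pezzo surfaces of degree $3$}

In this section we prove Theorem \ref{DP3}. We regard $E_6$ as a subsystem of $E_7$ in order to use Lemma \ref{contract}.

\begin{lemma}\label{cubicA}
Let $R_0$ be an invariant component of $R$. If $R_0=A_1$ or $A_2$, the type fails to exist exactly when condition \textup{(1)} or \textup{(2)} of Theorem \ref{DP3} respectively holds for $R_0$. Otherwise it exists for all $q$.
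\end{lemma}

\begin{proof}
Choose the basis so that the highest root of $R_0$ is $\theta=2L-\sum E_i$. Then $L=-K-\theta$ defines a morphism $X\to\Pro^2$ over $\F_q$, and $w\in S_6$.

For $R_0=A_1$ the surfaces in question are the blowups of a divisor of degree $6$ on a smooth conic. Its geometric points are the parts of the partition of $R_0^{\perp}=A_5$. This gives (1). For $R_0=A_2$ they are the blowups of divisors of degree $3$ on two lines, away from the common point. If the lines are rational we get (2). If they are conjugate, we need a divisor of degree $3$ on $\mathbb A^1$ over $\F_{q^2}$, and there is no restriction.

For $R_0=A_5,D_4,D_5,E_6$ the same type exists in degree $2$ by Lemma \ref{higher}; for $A_5$ the orthogonal system in $E_7$ is $A_1$. For $A_3$ and $A_4$ we may take the bases
\begin{gather*}
L-E_1-E_2-E_3,\quad E_1-E_4,\quad L-E_1-E_5-E_6;\\
L-E_1-E_2-E_3,\quad E_1-E_4,\quad E_4-E_5,\quad L-E_1-E_4-E_6.
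\end{gather*}
The permutation $w$ fixes $e=E_4$ in the first case and $e=E_5$ in the second, and $e$ is orthogonal to $R_0^{\perp}$. Adding $e-E_7$ to $\Delta$ gives a type of degree $2$ with an invariant component $D_4$ or $D_5$, which exists for all $q$. Apply Lemma \ref{contract}.
\end{proof}

\begin{lemma}\label{cubicB}
A type without invariant components fails to exist exactly in cases \textup{(3)}, \textup{(4)} and \textup{(5)} of Theorem \ref{DP3}.
\end{lemma}

\begin{proof}
Here $R$ is $2A_1$, $3A_1$, $4A_1$, $2A_2$ or $3A_2$. An element of $W$ that reverses the diagram of a subsystem $A_2$ interchanges the two components of $A_2^{\perp}$. So in each case the kernel of the action of $\Stab(\Delta)$ on the components is $W(R^{\perp})$.

For $2A_1$ all types are thus obtained by blowing up $Z_P$ at a rational point of a smooth fibre, and for $2A_2$ by blowing up the node of a rational fibre. The conic bundle degenerates over $c_1(R^{\perp})+1$ rational points and $c_2(R^{\perp})$ points of degree $2$. This gives (3) and (4).

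For $4A_1$ and $3A_2$ we have $R^{\perp}=\varnothing$. Permutations of coordinates induce all permutations of the singular points of the cubics $xyz+xyt+xzt+yzt=0$ and $xyz=t^3$. So all types exist by Lemma \ref{descent}.

For $3A_1$ take $\Delta=\{L-E_2-E_3-E_4,\ L-E_1-E_3-E_5,\ L-E_1-E_2-E_6\}$. Then $w$ is $(123)(456)$ or its product with the reflection in $L-E_4-E_5-E_6$. By Lemmas \ref{threeA1} and \ref{contract}, the second type exists for all $q$ and the first for $q\geqslant3$. A surface of the first type is the blowup of the three conjugate vertices of a triangle and of three further conjugate points on its sides. For $q=2$ a side has seven $\F_8$-points besides the vertices, and these are its intersections with the seven rational lines. So the three further points are collinear, and $R$ would be $4A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DP3}]
Combine Lemmas \ref{cubicA} and \ref{cubicB}.
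\end{proof}

\begin{remark}\label{compare}
For odd $q$, Theorem \ref{DP3} excludes three types, all over $\F_3$. They are $(A_1,\mathrm{id})$, $(2A_1,\mathrm{id})$ and case (3) with $c_1=4$. Each needs at least five rational points on a conic or on the base of a conic bundle. The preprint \cite[Theorem 2]{BH23} lists only two exceptions.
\end{remark}

\section{Weak del Pezzo surfaces of degree $4$}

\begin{proof}[Proof of Theorem \ref{DP4}]
Suppose that $R$ has an invariant component $R_0$, with highest root $\theta$.
\begin{itemize}
\item If $R_0=A_1$, then $-K-\theta$ presents $X$ as the blowup of a (resolved) quadric in a divisor of degree $4$ on a smooth plane section. Here $R_0^{\perp}=A_3+A_1$. The factor $A_1$ records whether the quadric is split, nonsplit or a cone, and the factor $A_3$ records the divisor. The divisor exists unless $q=2$ and $c_1=4$ or $c_2=2$. In these cases $A_3\subset R^{\perp}$.
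\item If $R_0=A_2$ and $w$ acts trivially on it, then $R_0^{\perp}=2A_1$. All types are obtained by blowing up divisors of degree $2$ on two meeting rulings of $\Pro^1\times\Pro^1$, away from their common point.
\item In the other cases the type exists by Lemmas \ref{cubicA} and \ref{contract}.
\end{itemize}
If there is no invariant component, then $R$ is $2A_1$ or $4A_1$.
\begin{itemize}
\item If $R=2A_1$ and $R^{\perp}=A_3$, the types are those of the surfaces $Z_P$. The four degenerate fibres can be found unless $q=2$ and $c_1=4$ or $c_2=2$.
\item For the other $2A_1$ take $\Delta=\{E_1-E_2,E_3-E_4\}$. There are two types: $w=(13)(24)$, and $w$ of order $4$. For the first, blow up a divisor $2P+P'$ on a smooth plane conic, where $P$ and $P'$ are points of degree $2$ and $1$. The second exists in degree $3$ by Lemma \ref{cubicB}, since there $c_1=c_2=0$, and Lemma \ref{contract} applies.
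\item For $4A_1$ the group $\Stab(\Delta)$ has order $8$ and acts on the surface $xy=zt=u^2$ by permuting the coordinates. So all types exist by Lemma \ref{descent}.
\end{itemize}
Finally, $R^{\perp}$ has a component $A_3$ only for $R=A_1$ and for the first class of $2A_1$.
\end{proof}

\section{Weak del Pezzo surfaces of degree $1$}

In this section we prove Theorem \ref{DP1}. We start with a criterion valid for all $q$. The tori in its third part are familiar from the moduli of plane quartics \cite{Lo93}. A homomorphism $\varphi$ to $\FF^*$ or to $\FF$ is called \emph{equivariant} for $w$ if $\varphi(wx)=\varphi(x)^q$.

\begin{proposition}\label{criterion}
Let $(R,w)$ be a type of degree $1$. In \textup{(1)--(3)} let $R_0$ be an invariant component, with highest root $\theta$.
\begin{enumerate}
\item Let $R_0$ have rank at least $4$. If $q=2$, $R_0=D_4$ and $w$ acts trivially on $R_0$, the type does not exist. Otherwise it exists over $\F_q$ if and only if the type $(R\cap\theta^{\perp},w)$ of degree $2$ does.
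\item Let $R_0=A_3$. The type $(R\cap\theta^{\perp},w)$ has the invariant component $R_0\cap\theta^{\perp}=A_1$, and the ends of $R_0$ give an invariant block of size $1$. The type $(R,w)$ exists over $\F_q$ if and only if \eqref{ineq} holds for some $\rho$ when this block is also counted in $m_1^{\pm}$.
\item Let $R_0=A_1$ or $A_2$, so that $R_0^{\perp}=E_7$ or $E_6$. The type exists over $\F_q$ if and only if, for one of $w$, $w^*$ acting trivially on $R_0$, there is an equivariant homomorphism from $\Z R_0^{\perp}$ to $\FF^*$ or to $\FF$ that kills exactly the roots in $R\setminus R_0$.
\item If there is no invariant component, the type exists over $\F_q$ if and only if it is given by case \textup{(a)} of Proposition \ref{periods}.
\end{enumerate}
\end{proposition}

\begin{proof}
For each component of $R$, with highest root $\theta$, the class $E=-K-\theta$ is a $(-1)$-curve. The divisors $\theta+E$ are the only members of the pencil $|-K|$ that are not integral. If no component is invariant, the members over $\F_q$ are thus Weierstrass cubics. This proves (4).

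In (1) and (2), contracting $E$ gives a surface of type $(R\cap\theta^{\perp},w)$. Conversely, let $X'$ have this type. Each simple root $\delta$ with $\delta\cdot E=1$ gives a $(-1)$-curve on $X'$. For $R_0=A_n$ there are two such curves, meeting in one point, and otherwise there is one. We need a rational point lying on these curves and on no $(-2)$-curve. Its blowup then has type $(R,w)$, by Remark \ref{principles} applied to $\theta+E$.

For $A_n$ with $n\geqslant4$ the common point is suitable, since no $(-2)$-curve meets both curves. For $A_3$ the two curves form a fibre of size $1$, and its node is suitable exactly when $\rho$ is unramified there. So (2) follows from the proof of Lemma \ref{node}. In the other cases the single $(-1)$-curve meets at most two $(-2)$-curves, or three for $D_4$. A suitable point is missing only if $q=2$ and these three curves are rational.

In (3), contract $E$. For $A_2$ first twist so that $w$ acts trivially on $R_0$, and also contract one curve of $R_0$. The remaining curve of $R_0$ becomes an integral singular anticanonical curve on a surface of degree $2$ or $3$. For $A_2$ it has a cusp or a split node. For $A_1$ a nonsplit node gives a homomorphism that is equivariant for $w^*$. So the condition is necessary. Conversely, Proposition \ref{periods} gives a surface of degree $2$ or $3$ with such a curve, cuspidal or split nodal. Blow up its singular point. For $A_2$, also blow up a common point of its proper transform and the exceptional curve.
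\end{proof}

The next two lemmas produce equivariant homomorphisms. The first is modelled on the Brauer complex of a finite group of Lie type \cite[\S3.8]{Car85}. A normal basis is used as in the second one in \cite[\S4]{Ka26b}. Let $N$ be a lattice with an automorphism $w$ of finite order.

\begin{lemma}\label{mult}
For $y\colon N\to\Z$ define $x\colon N\to\Q$ by $qx(\alpha)=y(\alpha)+x(w\alpha)$. Then $x$ modulo $\Z$ is an equivariant homomorphism to $\Z_{(p)}/\Z\cong\FF^*$. If $|y|\leqslant q-1$ on the $w$-orbit of $\alpha$, then $x(\alpha)\in\Z$ if and only if $y$ is constant on this orbit, with value $0$ or $\pm(q-1)$.
\end{lemma}

\begin{proof}
The determinant of $q-w$ is prime to $p$, which gives the first claim. The maximum $M$ of $|x|$ on the orbit satisfies $qM\leqslant q-1+M$, so $M\leqslant1$. If $x(\alpha)\in\Z$, then $x$ is integral on the whole orbit. Moreover, $x(\beta)=\pm1$ forces $y(\beta)=\pm(q-1)$ and $x(w\beta)=x(\beta)$. So $x$ and $y$ are constant on the orbit, with the stated values. Conversely, if $y$ is constant there, then $x=y/(q-1)$.
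\end{proof}

\begin{lemma}\label{add}
Let $q=p^k$, and let $M$ be a quotient of the $\F_p[w]$-module $N/pN$ with at most $k$ invariant factors. Then $M$ embeds equivariantly in $\FF$.
\end{lemma}

\begin{proof}
Let $w^m=1$. By the normal basis theorem $\F_{q^m}$ is a free module of rank $k$ over $\F_p[t]/(t^m-1)$, with $t$ acting as $\Fr$. Each cyclic module over this ring embeds in the ring.
\end{proof}

In the next four lemmas $q\geqslant16$. We number simple roots as in Bourbaki. The highest root has coefficients $2,3,4,6,5,4,3,2$ for $E_8$ and $2,2,3,4,3,2,1$ for $E_7$, and it has height $11$ for $E_6$. For a set $J$ of simple roots let $y_J(\alpha)$ be the sum of the coefficients of $\alpha$ outside $J$, and let $m(J)$ be its value on the highest root. If $J$ generates a $w$-invariant subsystem and $m(J)\leqslant q-2$, then the homomorphism that Lemma \ref{mult} attaches to $y_J$ kills exactly this subsystem. In $E_8$ each of $4A_1$ and $2A_3$ has a parabolic class and one other class, which we denote by $(4A_1)'$ and $(2A_3)'$.

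\begin{lemma}\label{oneA1}
All types with $R=A_1$ exist.
\end{lemma}

\begin{proof}
We use Proposition \ref{criterion}(3) and work in $E_7$. For $q\geqslant19$ take the height function $y_{\varnothing}$.

For $q=17$ take the same $y$; now $|x|\leqslant17/16$ on the roots. Let $\beta_{17}$ and $\beta_{16}$ be the unique roots of height $17$ and $16$. Suppose that $x$ is integral on an orbit of roots. It is not identically zero there, so after a change of sign $x(\beta)=1$ for some $\beta$ in the orbit. For every such $\beta$, either $\beta=\beta_{17}$ and $x(w\beta)=0$, or $\beta=\beta_{16}$ and $x(w\beta)=1$. Hence $w\beta_{17}$ has height $\pm1$, or $w\beta_{16}=\beta_{16}$.

After a twist $w\ne1$. Replace $w$ by a random conjugate in $W(E_7)$. It fixes at most $72$ of the $126$ roots, so $w\beta_{16}=\beta_{16}$ has probability at most $4/7$. The orbits of the stabilizer of $\beta_{17}$ on the roots have sizes $60,32,32,1,1$, and contain $12,1,1,0,0$ roots of height $\pm1$. So the other event has probability at most $1/5$, and some conjugate avoids both.

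For $q=16$ let $V=\Z E_7/2\Z E_7$, with the quadratic form that equals $1$ on the roots. By Lemma \ref{add} we need an invariant totally singular subspace $U$ such that $V/U$ has at most four invariant factors. As $\dim V=7$, it suffices that $\dim(U+I)\geqslant3$, where $I=(w-1)V$. Put $r=\dim I$. If $r\geqslant3$, take $U=0$. Otherwise the fixed space of $w$ contains a subspace of dimension $7-2r$ meeting $I$ trivially. This subspace contains a totally singular $U$ of dimension $3-r$.
\end{proof}

\begin{lemma}\label{parabolic}
All types exist for which $R\ne A_1$ is parabolic and is $2A_3$ or a sum of systems $A_1$ and $A_2$. So do the types with $R=(4A_1)'$ and an invariant component.
\end{lemma}

\begin{proof}
In the following cases $m(J)\leqslant14$ in $E_8$, and we apply Proposition \ref{periods} to a split nodal cubic.
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$R$ & $J$ & $R$ & $J$\\
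\hline
$4A_1$ & $2,3,5,7$ & $2A_2+A_1$ & $1,2,3,5,6$\\
$A_2+2A_1$ & $2,3,5,6$ & $2A_2+2A_1$ & $1,2,3,5,6,8$\\
$A_2+3A_1$ & $2,3,5,7,8$ & $2A_3$ & $2,3,4,6,7,8$\\
$2A_2$ & $3,4,6,7$ & & \\
\hline
\end{tabular}
\end{center}
For $A_2$ and $A_2+A_1$ use Proposition \ref{criterion}(3), since $m(J)\leqslant11$ in $E_6$. If $R$ is $2A_1$, $3A_1$ or $(4A_1)'$ and has an invariant component, the other components form a parabolic subsystem of $E_7$. It has a representative with $m(J)\leqslant14$, and the same proposition applies. There remain $3A_1$ and $2A_1$ without invariant components.

Let $R=3A_1$ be generated by $\alpha_2,\alpha_3,\alpha_5$, and take $J=\{2,3,5,6\}$, so that $m(J)=13$. By Lemma \ref{mult} the killed roots form an invariant subsystem between $R$ and $A_2+2A_1$. The latter is not invariant, since $w$ permutes the components of $R$ transitively. So exactly $R$ is killed.

Let $R=2A_1$ be generated by $\alpha_4,\alpha_6$, and take $J=\{3,4,6\}$, so that $m(J)=15$. The same argument works for $q\geqslant17$. For $q=16$ we also need $w$ to move the highest root, which is the only root with $y_J=15$. This root lies in $R^{\perp}=D_6$. The element $w$ acts nontrivially on $D_6$, as otherwise it would lie in $W(R)$. So a conjugate of $w$ under $W(D_6)$ moves the highest root.
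\end{proof}

\begin{lemma}\label{torsion}
All types exist for which $R$ is $(4A_1)'$, $5A_1$, $A_2+4A_1$, $3A_2$ or $3A_2+A_1$.
\end{lemma}

\begin{proof}
There is a unique decomposition $R=R_1+R'$ with $R_1=(4A_1)'$ or $3A_2$. Put $\ell=2$ or $3$ respectively. The system $\Psi=\Phi\cap\Q R_1$ is $D_4$ or $E_6$, and $\Z\Psi/\Z R_1\cong\Z/\ell$. The system $\Psi^{\perp}$ is $D_4$ or $A_2$, and contains $R'$. Let $N=\Z\Psi^{\perp}$. The orthogonal projection $\pr$ maps $Q$ onto the dual lattice $N^*$, with kernel $\Z\Psi$. For the roots $\alpha\notin\Psi\cup\Psi^{\perp}$, the vectors $\ell\pr\alpha$ are the long roots of a system $\Sigma\subset N$ of type $F_4$ or $G_2$, whose short roots form $\Psi^{\perp}$. If $R=(4A_1)'$, we may assume by Lemma \ref{parabolic} that no component is invariant.

Suppose that $p=\ell$. Nonzero vectors of $\ell N^*$ are longer than roots, so $\Phi\cap(\Z R_1+\ell Q)=R_1$. The image $U$ of $\Z R_1$ modulo $\ell$ has dimension $3$ for $\ell=2$, and $5$ for $\ell=3$. If $R'\ne\varnothing$, it is an invariant component. The quotient by $U$ of $\Z E_7$ or $\Z E_6$ modulo $\ell$ has dimension at most $4$ for $\ell=2$, and $2$ for $\ell=3$. So Lemma \ref{add} and Proposition \ref{criterion}(3) apply. If $R'=\varnothing$, put $M=(Q/\ell Q)/U$. For $\ell=3$ it has dimension $3$, and $q\geqslant27$. For $\ell=2$ it has dimension $5$, and $w$ acts nontrivially on its dual $U^{\perp}\supset U$, so it has at most four invariant factors. Apply Lemma \ref{add} and Proposition \ref{periods} to a cuspidal cubic.

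Suppose that $p\ne\ell$. After a twist $w$ acts on $\Z\Psi/\Z R_1$ as multiplication by $q$. Identify $Q$ with its dual. Put $x_0=\delta/2$ or $x_0=(\delta-\delta')/3$, where $\delta$, or $\delta$ and $\delta'$, are the simple roots of one component of $R_1$. Then $\ell x_0$ is integral on $Q$, and the roots of $\Psi$ on which $x_0$ is integral are those of $R_1$. The functional $y_0=x_0\circ(q-w)$ is integral on $\Psi$. Hence the vectors $y\in N^*$ with $y_0+y\in Q$ form a coset of $N$.

For such a $y$ put $z=y\circ(q-w)^{-1}$. Then $x_0+z$ modulo $\Z$ is equivariant. It equals $x_0$ on $\Psi$ and $z$ on $\Psi^{\perp}$. If it kills any other root $\alpha$, then $z(\ell\pr\alpha)\in\Z$. By Lemma \ref{mult} for $N$, it therefore suffices to find $y$ in the given coset that vanishes on $\Sigma$ exactly along $R'$ and satisfies $|y|\leqslant14$ on $\Sigma$.

The system $R'$ is generated by short simple roots of $\Sigma$; for $R'=A_1$ choose the one adjacent to a long root. Let $y$ be $0$ on these, $1$ on the other short simple roots, and $c$ on the long simple roots. Then $y\notin N$ for $c=1$, and $y\in N$ for $c=\ell$. The maximum of $y$ on $\Sigma$ is as follows.
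\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$R$ & $(4A_1)'$ & $5A_1$ & $A_2+4A_1$ & $3A_2$ & $3A_2+A_1$\\
\hline
$c=1$ & $11$ & $7$ & $5$ & $5$ & $2$\\
$c=\ell$ & $16$ & $12$ & $10$ & $9$ & $6$\\
\hline
\end{tabular}
\end{center}
The group $W(\Sigma)$ is transitive on the nonzero cosets. The group $W(\Psi^{\perp})$ fixes each coset and is transitive on the subsystems of $\Psi^{\perp}$ isomorphic to $R'$. So $c=1$ serves every nonzero coset. The entry $16$ is not needed: there $y_0\equiv(\delta-w^{-1}\delta)/2$ modulo $Q$, and this vector has norm $1$, so the coset is nonzero.
\end{proof}

\begin{lemma}\label{elliptic}
Let $R$ be $6A_1$, $(2A_3)'$, $2A_3+A_1$, $2A_3+2A_1$, $2A_4$, $2D_4$, $4A_2$ or $8A_1$. Then every type not excluded in Theorem \ref{DP1} exists.
\end{lemma}

\begin{proof}
Let $T$ be the torsion subgroup of $M=Q/\Z R$. By \cite{OS91}, $T$ is respectively
$$
(\Z/2)^2,\quad\Z/2,\quad\Z/4,\quad\Z/4\times\Z/2,\quad\Z/5,\quad(\Z/2)^2,\quad(\Z/3)^2,\quad(\Z/2)^4,
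$$
and $M/T$ is dual to $\Z R^{\perp}$, where $R^{\perp}$ is $2A_1$, $2A_1$, $A_1$ in the first three cases and is empty in the others. If $M=T$ and $pT=0$, apply Lemma \ref{add} and Proposition \ref{periods}.

Otherwise we first embed $T$ equivariantly in an elliptic curve $C$ over $\F_q$. If $p$ divides $|T|$, then $p=2$ and $T$ is $\Z/2$ or $\Z/4$, and we take an ordinary curve or its quadratic twist. If not, embed $T$ in $(\Z/m)^2$ with $m\in\{3,4,5\}$. The action of $w$ extends to some $g\in\mathrm{GL}_2(\Z/m)$ with $\det g=q$. For $4A_2$ this is the hypothesis. In the other cases the determinant of an extension can be corrected by a diagonal matrix acting trivially on $T$. A component of the modular curve of full level $m$ has genus $0$ and at most $12$ cusps \cite{KM85}. Since $\det g=q$, twisting Frobenius by $g$ gives a model of it over $\F_q$. This model has $q+1>12$ rational points, and one that is not a cusp gives $C$.

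We must extend the embedding to an equivariant $\varphi\colon M\to C(\FF)$ that kills no root outside $R$; then Proposition \ref{periods} finishes the proof. Let $\pm\gamma_i$ be the roots of $R^{\perp}$, and let $\nu_i\in M$ lift $\gamma_i/2$. By comparing lengths, a root outside $\Q R$ is $\pm\gamma_i$, or maps into $\pm\nu_i+T$ or $\pm\nu_1\pm\nu_2+T$. Here $|T|\leqslant4$. So it suffices that each $P_i=\varphi(\nu_i)$ avoids a certain set of at most $8$ points, and that $P_1\pm P_2\notin T$.

If $w\gamma_i=\pm\gamma_i$, equivariance is an equation $(\Fr\mp1)P_i=t_i$ with $t_i\in T$. It has at least $(\sqrt q-1)^2\geqslant9$ solutions, so we can choose $P_1$. In rank $2$ we have $2T=0$, so we may replace $C$ by its quadratic twist beforehand. We can thus arrange that the equation for $P_2$ has at least $q+1\geqslant17$ solutions, of which at most $16$ are forbidden.

If $w\gamma_1=\pm\gamma_2$, take $\nu_2=w\nu_1$. Then $P_2=\Fr P_1$ and $(\Fr^2\mp1)P_1=t$, which has at least $(q-1)^2$ solutions. Since $\deg(\Fr-1)+\deg(\Fr+1)=2q+2$, at most $16+4(2q+2)<(q-1)^2$ of them are forbidden.
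\end{proof}

\begin{proof}[Proof of Theorem \ref{DP1}]
The root systems in (1)--(3) do not occur on weak del Pezzo surfaces of degree $1$ over $\FF$, by \cite[Theorem 1.2 and Remark 1.3]{St21}. For (4), suppose that the type exists. Since $q+1>4$, the surface has an integral anticanonical curve over $\F_q$. Each nonzero element of $Q/\Z R$ is the class of a root, so this group embeds equivariantly in $G$. As $p\ne3$, the curve is elliptic, and the Weil pairing gives $\det w=q$.

Now take a type that is not excluded. If $R$ has an invariant component of rank at least $4$, it exists by Proposition \ref{criterion}(1) and Theorem \ref{DP2}. Indeed, $R\cap\theta^{\perp}$ is $6A_1$ or $7A_1$ only for $R=D_4+3A_1$ or $D_4+4A_1$. If $R$ has an invariant component $A_3$, we use Proposition \ref{criterion}(2). There are at most two blocks of kind $D$, and $s_k^{\pm}\geqslant8$ in the first three rows of Table \ref{covers}. So the inequalities can fail only for even $q$ and two such blocks, that is, for $A_3+4A_1$ and $2A_3+2A_1$.

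Otherwise every component of rank at least $3$ is repeated. By the list of subsystems of $E_8$, the possibilities are the following.
\begin{itemize}
\item The system $A_1$ is treated in Lemma \ref{oneA1}.
\item The other parabolic systems are treated in Lemma \ref{parabolic}.
\item The systems $(4A_1)'$, $5A_1$, $A_2+4A_1$, $3A_2$, $3A_2+A_1$ are treated in Lemma \ref{torsion}.
\item The remaining systems, apart from $7A_1$, are those of Lemma \ref{elliptic}.
\end{itemize}

Finally, suppose that $(A_1,\mathrm{id})$ exists over $\F_{13}$. By Proposition \ref{criterion}(3), some homomorphism from $\Z E_7$ to a cyclic group of order $m\leqslant14$ kills no root. It gives a point of the open fundamental alcove at which all roots take values in $\frac1m\Z$. The highest root is then at least $17/m$ and less than $1$, which is impossible.
\end{proof}

\section{Open questions}

The classification is not explicit in one case: $d=1$, $q\leqslant13$, and $R\ne\varnothing$ has no invariant component of rank at least $3$. For each such type, parts (3) and (4) of Proposition \ref{criterion} reduce the question to a search in finitely many finite groups of equivariant homomorphisms. It would be interesting to have the resulting list, and to know whether it can be described by a few inequalities like \eqref{ineq}.

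In characteristics $2$, $3$ and $5$ a du Val singularity is not always determined by its root system. The configurations that occur over $\FF$ are listed in \cite{St21}. One can ask which actions of Frobenius are compatible with each of these finer configurations.

\end{document}
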